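\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An elementary proof of the gradient bound for free boundary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Silva and Jerison proved an interior gradient bound for the free boundaries of monotone solutions of the one-phase problem. Their proof rests on the theory of nontangentially accessible (NTA) domains. We prove the bound by comparing a translate of the solution with one explicit barrier. The proof covers both energy minimizers and viscosity solutions. It uses no NTA property, boundary Harnack principle, monotonicity formula, nondegeneracy estimate or partial regularity theorem.
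\end{abstract}

\maketitle

\section{Introduction}

Write $x=(x',x_n)\in\R^{n-1}\times\R$, where $n\ge2$. Let $B_r'$ be the ball of radius $r$ about $0$ in $\R^{n-1}$, let $0<\eps<L$, and put $\cC=B_1'\times(-L,L)$. Throughout, $u\colon\cC\to[0,\infty)$ is continuous and is harmonic in $\Omega=\{u>0\}$. Its free boundary is $F=\partial\Omega\cap\cC$, and $u_n=\partial u/\partial x_n$. We consider the two weak forms of the condition ``$|\nabla u|=1$ on $F$'' used in \cite{DJ}.

We call $u$ a \emph{minimizer} if $u\in H^1_{\rm loc}(\cC)$ and $J_W(u)\le J_W(u+\xi)$ for all open $W\Subset\cC$ and all $\xi\in H_0^1(W)$, where
\[
J_W(u)=\int_W \bigl(|\nabla u|^2+\mathbf 1_{\{u>0\}}\bigr).
\]
(For minimizers, continuity and harmonicity in $\Omega$ are automatic \cite{AC}.)

We call $u$ a \emph{viscosity solution} if, whenever $z\in F$ lies on the boundary of a ball contained in $\Omega$ or in $\{u=0\}$,
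\begin{equation}\label{visc}
u(x)=\langle x-z,\nu\rangle^++o(|x-z|)\qquad\text{as }x\to z.
\end{equation}
Here $\nu$ is the unit normal to the ball at $z$, inward in the first case and outward in the second.

\begin{thm}\label{main}
Suppose that $u_n\ge0$ in $\Omega$, that $u=0$ on $\{x_n\le-L+\eps\}$, and that either
\begin{enumerate}
\item[(M)] $u$ is a minimizer, or
\item[(V)] $u$ is a viscosity solution and each vertical line meets $F$ at most once.
\end{enumerate}
Then for every compact $K\subset\cC$ there are $c,C>0$, depending only on $n,L,\eps,K$, such that
\[
c\le u_n\le|\nabla u|\le C\qquad\text{in }K\cap\Omega .
\]
\end{thm}

\begin{cor}\label{graph}
If moreover $u>0$ on $\{x_n\ge L-\eps\}$, then $F$ is the graph of a smooth function $\varphi\colon B_1'\to\R$, and $\sup_{B'_{1/2}}|\nabla\varphi|\le C(n,L,\eps)$.
\end{cor}

This contains both forms of the main theorem of De Silva and Jerison. Case (M) gives \cite[Theorem 1.1]{DJ}. Case (V), with $\eps=1/2$, gives \cite[Theorem 1.3]{DJ} with its NTA hypothesis deleted. Indeed, in those theorems $u$ is monotone and $F$ is a (tacitly nonempty) subset of $\{|x_n|<L-\eps\}$. So on each of the two slabs $\{\pm x_n\ge L-\eps\}$, either $u>0$ or $u\equiv0$. By monotonicity, $u$ vanishes on the lower slab and is positive on the upper one.

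\subsection*{Previous proofs}
The result is the analogue of the gradient bound of Bombieri, De Giorgi and Miranda for minimal graphs \cite{BDM}. De Silva \cite{D08} proved it for classical solutions in dimensions $2$ and $3$, by a Bernstein-type computation.

The only earlier proof in all dimensions that I know is that of \cite{DJ}. It assumes that $\Omega$ is locally NTA and constructs a barrier by solving a Dirichlet problem in $\Omega$. To control the barrier it uses nondegeneracy, the boundary Harnack principle (twice) and the Fatou theorem of \cite{JK}. It also uses the smoothness of flat free boundaries, to show that $F$ is smooth almost everywhere for harmonic measure. For minimizers it further needs De Silva's theorems \cite{D09} that $\Omega$ is NTA and that $F$ is a continuous graph. These rest on the Alt--Caffarelli--Friedman monotonicity formula.

Engelstein, Fern\'andez-Real and Yu \cite{EFY} later showed that entire viscosity solutions whose zero set is a continuous subgraph are minimizers, and they gave a local version. This offers a way around the NTA hypothesis in case (V), but the gradient bound then still comes from \cite{D09,DJ}.

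\subsection*{What is new}
The contribution of this paper is the proof. From \cite{DJ} we keep the plan of comparing $u(x-te_n)$ with a supersolution formed with a subharmonic cutoff, and the use of a gradient estimate of the type $1+Cu$. Three changes remove all the machinery listed above.
\begin{enumerate}
\item The barrier is explicit. It is $u-\tau(g+Nu)$, where $g$ is an exponential cutoff like Korevaar's for minimal graphs \cite{K}. (A cutoff that widens as $u$ grows already appears in \cite{D08}.) Our $g$ is \emph{negative} on the top and sides of the comparison region. So the boundary inequality needs an estimate only where $u\ge1/N$, and there the interior Harnack inequality is enough.
\item The estimate $|\nabla u|\le1+Cu$ comes from Bernstein's classical auxiliary function.
\item For minimizers the comparison is a single energy inequality, so we need not know beforehand that $F$ is a graph.
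\end{enumerate}
Theorem \ref{main} and the Lipschitz bound for $\varphi$ are proved below from textbook facts about harmonic and Sobolev functions. Free boundary regularity theory enters only to pass from ``Lipschitz'' to ``smooth'' at the very end, exactly as in \cite{DJ}.

\section{Three elementary lemmas}

Assume the hypotheses of Theorem \ref{main}. Constants depend only on $n,L,\eps$ and the compact set in question, unless otherwise indicated. A continuous nonnegative function on an interval is nondecreasing if its derivative is nonnegative wherever the function is positive. In particular, $u$ is nondecreasing in $x_n$ on all of $\cC$.

Lemma \ref{touch} and Steps 1 and 2 of Lemma \ref{grad} are standard, and we prove them to keep the paper self-contained. The argument of Step 2 goes back to \cite[\S6]{AC}; see also \cite[\S2]{ESV}.

\begin{lem}\label{touch}
If $\phi$ is smooth near $z\in\cC$, with $\Delta\phi(z)>0$ and $|\nabla\phi(z)|>1$, then $u-\phi$ does not have a local minimum at $z$.
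\end{lem}

\begin{proof}
Suppose it does, and normalize so that $\phi(z)=u(z)$. Since $u$ is harmonic in $\Omega$, we have $u(z)=0$.

In case (V), the set $\{\phi>0\}$ contains a small ball with $z$ on its boundary, and this ball lies in $\Omega$. Along $\nu=\nabla\phi(z)/|\nabla\phi(z)|$, the expansion \eqref{visc} contradicts $u\ge\phi$.

In case (M), let $\psi=\phi+r^4-|x-z|^4$ on $B=B_r(z)$. For small $r$ we have $\Delta\psi>0$ and $|\nabla\psi|>1$ in $B$, and $\xi=(\psi-u)^+$ is a nonzero element of $H_0^1(B)$. On $\{\xi>0\}$ we have $|\nabla u|^2-|\nabla\psi|^2=|\nabla\xi|^2-2\nabla\psi\cdot\nabla\xi$. Hence
\[
J_B(u)-J_B(u+\xi)=2\int_B\xi\,\Delta\psi+\int_B|\nabla\xi|^2-\bigl|\{u=0<\xi\}\bigr|>0,
\]
because $|\nabla\xi|=|\nabla\psi|>1$ a.e.\ on $\{u=0<\xi\}$. This contradicts minimality.
\end{proof}

\begin{lem}\label{grad}
For compact $K\subset\cC$, we have $u\le C$ and $|\nabla u|\le1+Cu$ in $K\cap\Omega$.
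\end{lem}

\begin{proof}
\emph{Step 1: $u+|\nabla u|\le C$ in $K\cap\Omega$.}
Let $x\in\Omega$, $d=\dist(x,\partial\Omega)$ and $\rho(x)=\dist(x,\partial\cC)$. Since $u$ is positive and harmonic in $B_d(x)$, we have $|\nabla u(x)|\le nu(x)/d$.

If $d<\rho(x)$, there is a point $z\in F\cap\partial B_d(x)$. By Harnack's inequality, for a small dimensional constant $c_n>0$ the strictly subharmonic function
\[
\phi(y)=c_nu(x)\bigl(d^n|y-x|^{-n}-1\bigr)
\]
is at most $u$ on $\partial B_{d/2}(x)$. It is nonpositive outside $B_d(x)$. By the maximum principle, $\phi\le u$ outside $B_{d/2}(x)$, with equality at $z$. Lemma \ref{touch} gives $nc_nu(x)/d=|\nabla\phi(z)|\le1$.

So whether $d<\rho(x)$ or $d=\rho(x)$, we have $|\nabla u|\le C_n(1+u/\rho)$ at $x$. The vertical segment from $x$ down to the first zero of $u$ has length at most $2L$, and $\rho\ge\min(\rho(x),\eps)$ on it. Gronwall's inequality on this segment bounds $u(x)$, and hence $|\nabla u(x)|$. In particular, $u$ is locally Lipschitz in $\cC$, with controlled constants.

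\smallskip
\emph{Step 2: for each $z\in F$, the number $\lambda=\limsup_{\Omega\ni x\to z}|\nabla u(x)|$ is at most $1$.}
Suppose $\lambda>1$. Choose $x_k\to z$ in $\Omega$ with $\nabla u(x_k)\to\lambda e$, where $|e|=1$. Put $r_k=u(x_k)\to0$ and $U_k(y)=u(x_k+r_ky)/r_k$. A subsequence converges locally uniformly on $\R^n$ to a $\lambda$-Lipschitz function $U\ge0$. This limit is harmonic where it is positive, with $U(0)=1$ and $\nabla U(0)=\lambda e$.

By the strong maximum principle for $\partial_eU$, we have $U=1+\lambda e\cdot y$ on the component of $\{U>0\}$ containing $0$. That component is then open and relatively closed in the half-space $\{1+\lambda e\cdot y>0\}$, so it is the whole half-space. After a rigid change of coordinates, therefore, $U\ge\lambda y_1^+$ and $U(0)=0$.

Fix $1<\mu<\lambda$ and let $\phi=\mu y_1+2ny_1^2-|y|^2$. Near $0$ we have $U-\phi\ge|y|^2$, with equality at $0$. So $U_k-\phi$ has local minima at points tending to $0$. Since $\Delta\phi>0$ and $|\nabla\phi(0)|>1$, this contradicts Lemma \ref{touch} after scaling back.

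\smallskip
\emph{Step 3.}
Take $\eta\in C_c^\infty(\cC)$ with $0\le\eta\le1$ and $\eta=1$ on $K$. In $\Omega$,
\begin{align*}
\Delta\bigl(\eta^2|\nabla u|^2\bigr)
&=2\eta^2|D^2u|^2+8\eta\,D^2u(\nabla\eta,\nabla u)+|\nabla u|^2\Delta(\eta^2)\\
&\ge\bigl(\Delta(\eta^2)-8|\nabla\eta|^2\bigr)|\nabla u|^2\ge-2a|\nabla u|^2=-a\,\Delta(u^2),
\end{align*}
where $a>0$ depends only on $\eta$. Let $S$ be the maximum of $u$ on the support of $\eta$; by Step 1, $S\le C$. Then
\[
P=\eta^2|\nabla u|^2-a\,u(S-u)
\]
is subharmonic in $\Omega\cap\{\eta>0\}$. Each boundary point of this set lies in $\{\eta=0\}$ or in $F$, so $\limsup P\le1$ there by Steps 1 and 2. Hence $P\le1$. On $K\cap\Omega$ this gives $|\nabla u|^2\le1+aSu$, and so $|\nabla u|\le1+aSu$.
\end{proof}

\begin{lem}\label{away}
For compact $K\subset\cC$ and $\delta>0$, we have $u_n\ge c(\delta)>0$ on $K\cap\{u\ge\delta\}$.
\end{lem}

\begin{proof}
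From $x\in K\cap\{u\ge\delta\}$, go down vertically until $u=\delta/2$. The resulting segment has length at most $2L$, so $u_n\ge\delta/(4L)$ at one of its points. It lies in $\{x_n>-L+\eps\}$, and by the Lipschitz bound its distance from $\partial\Omega$ is at least some $c'(\delta)>0$. Apply Harnack's inequality to the nonnegative harmonic function $u_n$ along the segment.
\end{proof}

\section{Proof of Theorem \ref{main}}

The upper bound follows from Lemma \ref{grad}. We prove the lower bound.

\subsection*{The barrier}
Choose a smooth function $\chi<L$ on $\R^{n-1}$, equal to $-L$ outside a compact subset of $B_1'$, such that $K\subset\{x_n<\chi(x')\}$. Put
\[
D=\{-L+\eps<x_n<\chi(x')\},\qquad g(x)=e^{A(\chi(x')-x_n)}-2 .
\]
Then $K\cap\Omega\subset D\Subset\cC$. The boundary of $D$ consists of a \emph{base}, where $x_n=-L+\eps$, and a \emph{cap}, where $x_n=\chi(x')$ and $g=-1$. We have
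\[
\Delta g=A\,e^{A(\chi-x_n)}\bigl(A(1+|\nabla\chi|^2)+\Delta\chi\bigr).
\]
Fix $A>0$ so large that $\Delta g>0$ everywhere and $g\ge1$ on $K$. Note that $g_n<0$.

By Lemma \ref{grad}, there is a constant $M\ge1$ such that
\[
u,\ |g|,\ |\nabla g|\le M\quad\text{on }\overline D,
\qquad
|\nabla u|\le1+Mu\quad\text{on }\overline D\cap\Omega .
\]
Let $N=3M^2$. Let $c_0$ be the constant of Lemma \ref{away} for $\delta=1/(2N)$ and the compact set $\{x-se_n: x\in\overline D,\ 0\le s\le\eps/2\}$. For $t>0$ define
\[
\tau=\frac{c_0t}{NM},\qquad v(x)=u(x-te_n),\qquad w=u-\tau(g+Nu).
\]
We take $t$ small; in particular $t<\eps/2$ and $N\tau<1$. Then near $\overline D$ the function $v$ is a solution of the same kind as $u$, and $v\le u$. The barrier $w$ has three properties.

\smallskip
\noindent\textbf{(a)} \emph{In $\Omega$, $w$ is smooth, $\Delta w=-\tau\Delta g<0$, and $w_n\ge-\tau g_n>0$.}

\smallskip
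\noindent\textbf{(b)} \emph{$|\nabla w|<1$ on $D\cap\Omega\cap\{w\le0\}$.}
Indeed, on this set $(1-N\tau)u\le\tau g\le\tau M$, so
\[
|\nabla w|\le(1-N\tau)(1+Mu)+\tau M\le1-N\tau+\tau M^2+\tau M<1 .
\]

\noindent\textbf{(c)} \emph{$v=0$ near the base, and $v\le w$ on the cap.}
The first assertion holds because $v=0$ for $x_n\le-L+\eps+t$. At a point $x$ of the cap,
\[
w-v=(u-v)+\tau(1-Nu).
\]
This is nonnegative if $u(x)\le1/N$. If $u(x)>1/N$, then for $t$ small (uniformly in $x$, by the Lipschitz bound) we have $u\ge1/(2N)$ on the segment from $x-te_n$ to $x$. Hence $u-v\ge c_0t=\tau NM\ge\tau Nu$ at $x$, and again $w-v\ge0$.

\subsection*{The comparison}
We claim that
\begin{equation}\label{comp}
v\le w^+\qquad\text{in }D.
\end{equation}

\emph{Case} (M).
The Lipschitz function $\xi=(v-w^+)^+$ vanishes on $\partial D$ by (c), and outside $\Omega$ because $v\le u$. So $\xi\in H_0^1(W)$, where $W=D\cap\Omega$. Replace $v$ by $v-\xi=\min(v,w^+)$. Almost everywhere, the energy density is unchanged on $\{\xi=0\}$, and elsewhere the old density minus the new one is
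\begin{align*}
|\nabla v|^2-|\nabla w|^2&\ge2\nabla w\cdot\nabla\xi
&&\text{on }\{0<w<v\},\text{ where }\xi=v-w,\\
|\nabla v|^2+1\ge2|\nabla v|&\ge2\nabla w\cdot\nabla\xi
&&\text{on }\{w\le0<v\},\text{ where }\xi=v.
\end{align*}
The second line uses (b). By the minimality of $v$ and by (a),
\[
0\ge J_W(v)-J_W(v-\xi)\ge2\int_W\nabla w\cdot\nabla\xi=2\tau\int_W\xi\,\Delta g .
\]
The integration by parts needs no regularity of $\partial W$, since $\xi\in H_0^1(W)$ and $\nabla w$, $\Delta w$ are bounded in $W$. As $\Delta g>0$, we get $\xi=0$, which is \eqref{comp}.

\smallskip
\emph{Case} (V).
The compact set $E=\overline D\cap\overline{\{v>0\}}$ lies in $\Omega$. Indeed, if $x\in E$ and $u(x)=0$, then $v\le u$ shows that both $x$ and $x-te_n$ belong to $F$, contrary to (V).

If \eqref{comp} fails, then $v-w$ has a positive maximum $m$ over $E$, at some point $z$. By (c), $z\in D$. By (a), $v-w$ is strictly subharmonic where $v>0$. So $z$ is a free boundary point of $v$, and $w(z)=-m<0$.

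Near $z$, the function $\phi=w+m$ is smooth and $v\le\phi^+$. Also $\phi(z)=0$, and $0<|\nabla\phi(z)|<1$ by (a) and (b). Thus $\{\phi<0\}$ contains a small ball with $z$ on its boundary, and $v=0$ in this ball. With $\nu=\nabla\phi(z)/|\nabla\phi(z)|$, the expansion \eqref{visc} for $v$ gives
\[
s+o(s)=v(z+s\nu)\le|\nabla\phi(z)|\,s+o(s)\qquad\text{as }s\downarrow0 .
\]
This contradiction proves \eqref{comp}.

\subsection*{Conclusion}
Fix $x\in K\cap\Omega$. For small $t$ we have $w(x)>0$, so \eqref{comp} reads
\[
u(x)-u(x-te_n)\ge\tau\bigl(g(x)+Nu(x)\bigr)\ge\tau=\frac{c_0}{NM}\,t .
\]
Dividing by $t$ and letting $t\to0$ gives $u_n(x)\ge c_0/(NM)$. \qed

\section{Proof of Corollary \ref{graph}}

Let $\varphi(x')=\max\{s:u(x',s)=0\}$. Then $|\varphi|\le L-\eps$ and $\Omega=\{x\in\cC: x_n>\varphi(x')\}$. Fix $r<1$, apply Theorem \ref{main} to the convex set $K=\overline{B_r'}\times[-L+\eps/2,L-\eps/2]$, and put $\Lambda=C/c$. If $p=(p',p_n)$ satisfies $p_n\ge\Lambda|p'|$, then $p\cdot\nabla u\ge0$ in $K\cap\Omega$. So $u$ is nondecreasing along every segment in $K$ with such a direction.

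Suppose that $\varphi(y')>\varphi(x')+\Lambda|y'-x'|$ for some $x',y'\in B_r'$. For small $\sigma>0$, the segment from $(x',\varphi(x')+\sigma)$ to $(y',\varphi(y'))$ has such a direction. But $u$ is positive at its start and zero at its end, which is impossible. Hence $\varphi$ is $\Lambda$-Lipschitz on $B_r'$. As $r<1$ is arbitrary, $F$ is the graph of $\varphi$. Taking $r=1/2$ gives the stated bound.

Smoothness now follows, as in \cite{DJ}, from the classical regularity theory. Minimizers satisfy the free boundary condition in the viscosity sense (see \cite[Chapter 7]{V}). If the free boundary of a viscosity solution is a Lipschitz graph, then it is locally $C^{1,\alpha}$ \cite{C} (see also \cite{D11}), and therefore real analytic \cite{KN}. \qed

\end{document}
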